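\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\PR}{\mathbb{P}^{2}_{\mathbb{R}}}
\newcommand{\dd}{\textup{d}}

\begin{document}

\title[Dirac's problem on algebraic curves]{Dirac's problem on algebraic curves and for sets with few four-point lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac's conjecture predicts that among $n$ non-collinear points of the real plane there is one lying on at least $n/2-O(1)$ connecting lines. We obtain the sharp leading term $n/2$ for every set spanning $o(n^{2})$ lines with four or more points. We also obtain it, with a power saving in the error, for every set on an algebraic curve of bounded degree that does not contain five concurrent lines. For sets on a cubic curve, or on four concurrent lines, we prove the bound $\lfloor n/2\rfloor$, which fails for five concurrent lines. The conjecture for arbitrary sets remains open.
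\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $P$ be a set of $n$ points of $\PR$, not all on a line. A line containing at least two of them is a \emph{connecting line}, and the largest number of connecting lines through a point of $P$ is denoted by $t(P)$. In 1951, G.~A.~Dirac \cite{dirac} asked whether $t(P)\geq\lfloor n/2\rfloor$. This inequality has exceptions. B.~Gr\"unbaum \cite{grunbaum} found several small ones, and S.~Felsner found an infinite family with $t(P)=(n-3)/2$, see \cite[p.~313]{bmp}. Further constructions with $t(P)\le\lfloor n/2\rfloor$ are given in \cite{aikn}. What is now called the \emph{strong Dirac conjecture} asserts that $t(P)\geq n/2-c$ for an absolute constant $c$.

Even the leading term is unknown. Linear lower bounds were proved in 1983 by J.~Beck \cite{beck} and by E.~Szemer\'edi and W.~Trotter \cite{st}, and M.~Payne and D.~Wood \cite{pw} obtained $n/37$. In 2017, Z.~Han \cite{han} deduced $t(P)\geq n/3+1$ from the orbifold Miyaoka--Yau inequality of A.~Langer \cite{langer}. See \cite{dezeeuw} for an account and \cite{kl} for an elementary proof in all dimensions. Han's bound holds over $\mathbb{C}$, where it is attained by the \emph{Fermat configuration}. This consists of $n/3$ points on each side of a triangle, placed so that every other connecting line contains exactly three of them. Any improvement must therefore use the order of the real line. On the other hand, order alone is not enough: B.~Lund, G.~Purdy and J.~Smith \cite{lps} showed that the analogue of the conjecture for pseudolines is false, already in its leading term.

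In this paper we establish the constant $1/2$ for two large classes of sets. Both are defined by conditions that the Fermat configuration satisfies, so that over $\mathbb{C}$ the correct constant for them is $1/3$. We do not prove the conjecture in general, and we do not improve Han's bound for arbitrary sets.

Section~\ref{section-extreme} contains the order argument. Given points on two lines, we select the two extreme points on each and estimate the total number of connecting lines through these four. This gives Theorem~\ref{thm-exact}: Dirac's original inequality
\[
t(P)\geq\lfloor n/2\rfloor
\]
holds when $P$ lies on a cubic curve, reducible or not, or on four concurrent lines. It fails on five concurrent lines. The closest earlier work is that of J.~Florek \cite{florek} on three concurrent lines. In section~\ref{section-concurrent} we prove a companion inequality for any number of concurrent lines, with a correction coming from the connecting lines that have four or more points.

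In section~\ref{section-types} we pass to an arbitrary union of lines. Collinearity among three lines is expressed by a group law, which is additive if the lines are concurrent and multiplicative otherwise. A given line carries many such laws, one for each pair of other lines. Using the convexity method of G.~Elekes, M.~Nathanson and I.~Ruzsa \cite{enr}, we show that almost every point makes substantial use of at most one of them, which we call its \emph{type}. The order argument is then applied to the points of two suitably chosen types.

Theorem~\ref{thm-curves}, in section~\ref{section-curves}, follows from this and from the results of \cite{es,rsz} on collinear triples. If $P$ lies on a curve of degree at most $D$, then
\[
t(P)\geq n/2-O_{D}(n^{14/15}),
\]
unless the curve contains five or more concurrent lines that carry all but $O_{D}(n^{14/15})$ points of $P$. We leave this last case open.

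In section~\ref{section-four} we remove the curve from the hypothesis. Theorem~\ref{thm-four} states that, if at most $\delta n^{2}$ lines contain four or more points of $P$ and $n$ is large, then
\[
t(P)\geq\big(1/2-C\delta^{1/6}\big)\,n,
\]
where $C$ is an absolute constant. When the number of collinear points is bounded, the hypothesis holds for every $\delta>0$ by the recent preprint \cite{triples}, and the conclusion is then a matter of counting. Our theorem allows lines with arbitrarily many points, and this is where the real and complex planes differ. The constant $1/2$ is optimal in Theorems~\ref{thm-curves} and~\ref{thm-four}, as two lines with $n/2$ points each show.

\section{Basic notions and notations}

For a finite set $P\subset\PR$ and $v\in P$, the \emph{degree} $d_{P}(v)$ is the number of connecting lines through $v$. Thus $t(P)=\max_{v}d_{P}(v)$. If $v\in Q\subset P$, then $d_{Q}(v)\leq d_{P}(v)$, so we are free to discard points. By looking at a point outside the line, we also have
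\begin{equation}\label{eq-collinear}
t(P)\geq|Q|\qquad\text{if $P$ is non-collinear and $Q\subset P$ is collinear.}
\end{equation}

The \emph{excess} of $P$ at $v$ is
\[
e_{P}(v)=\sum_{\ell\ni v}\big(|\ell\cap P|-3\big)_{+},
\]
where $\ell$ runs over the connecting lines through $v$ and $a_{+}=\max\{a,0\}$. These lines partition $P\setminus\{v\}$, and so
\begin{equation}\label{eq-excess}
2\,d_{P}(v)+e_{P}(v)\geq|P|-1.
\end{equation}

We use duality in the following form. Fix a point $O\in\PR$ and take the line dual to $O$ as line at infinity in the dual plane. We call the resulting affine plane the \emph{dual picture at $O$}. Points other than $O$ become affine lines, and lines not through $O$ become points. Two points become parallel lines exactly when they are collinear with $O$. We keep the same letter for an object and its dual.

We need three results from incidence geometry.

\begin{thm}[\cite{st}]\label{thm-st}
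There is a constant $c_{0}$ such that, for $j\geq2$, at most $c_{0}(n^{2}/j^{3}+n/j)$ lines contain $j$ or more points of a given set of $n$ points of $\PR$.
\end{thm}

\begin{thm}[\cite{ps}]\label{thm-ps}
Consider at most $m$ points and at most $m$ simple curves in $\mathbb{R}^{2}$, any two of the curves having at most one common point. Then the number of incidences between the points and the curves is $O(m^{4/3})$.
\end{thm}

This applies to distinct translates of the graph of a strictly convex or strictly concave function $F$ on an interval, since $F(x)-F(x-a)$ is strictly monotone for $a\neq0$.

\begin{thm}[{\cite[Theorem 6.1]{rsz}}]\label{thm-rsz}
Let $\Gamma_{1},\Gamma_{2},\Gamma_{3}\subset\mathbb{C}^{2}$ be irreducible curves of degree at most $D$, not necessarily distinct, and let $S_{i}\subset\Gamma_{i}$ have at most $n$ points. Unless $\Gamma_{1}\cup\Gamma_{2}\cup\Gamma_{3}$ is a line or a cubic curve, $S_{1}\times S_{2}\times S_{3}$ contains $O_{D}(n^{11/6})$ collinear triples of distinct points.
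\end{thm}

\section{Extreme points on two lines}\label{section-extreme}

Let $L_{1}$ and $L_{2}$ be distinct lines meeting at $O$, and let $X\subset L_{1}\setminus\{O\}$ and $Y\subset L_{2}\setminus\{O\}$ be finite and non-empty. In the dual picture at $O$, choose coordinates in which the elements of $X$ are vertical lines and those of $Y$ are horizontal lines. A point outside $L_{1}\cup L_{2}$ then becomes a line of positive or of negative slope.

Denote by $x_{1},x_{2}$ the leftmost and rightmost elements of $X$, and by $y_{1},y_{2}$ the lowest and highest elements of $Y$. These are the \emph{extreme points}. We always regard them as a list of four, even when $x_{1}=x_{2}$ or $y_{1}=y_{2}$. They bound a possibly degenerate rectangle with four \emph{corners} $x_{i}\cap y_{j}$. Each corner has two \emph{outer rays}, the open half-lines that prolong the sides of the rectangle beyond it. For instance, the outer rays at $x_{2}\cap y_{2}$ are the part of $x_{2}$ above $y_{2}$ and the part of $y_{2}$ to the right of $x_{2}$. An outer ray in $x_{i}$ meets no element of $Y$, and an outer ray in $y_{j}$ meets no element of $X$.

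To a line of positive slope we \emph{assign} the corners $x_{1}\cap y_{1}$ and $x_{2}\cap y_{2}$. To a line of negative slope we assign the other two.

\begin{lem}\label{lem-rectangle}
Let $z\notin L_{1}\cup L_{2}$.
\begin{enumerate}[(a)]
\item In the dual picture, for each of its two assigned corners, $z$ either passes through the corner or meets one of its outer rays.
\item Suppose that, in the original plane, $z$ is on none of the lines $x_{i}y_{j}$. Then at most two of the following four statements are true: the line $zx_{i}$ meets $Y$, for $i=1,2$; the line $zy_{j}$ meets $X$, for $j=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
A line of positive slope passing above $x_{2}\cap y_{2}$ meets the vertical outer ray there, and one passing below it meets the horizontal outer ray. The other corners are symmetric, and this gives (a). Under the hypothesis of (b), the line $z$ passes through no corner. So it meets an outer ray at each of two opposite corners. These rays belong to different entries of the list $x_{1},x_{2},y_{1},y_{2}$, and the two corresponding statements are false.
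\end{proof}

\begin{maintheorem}\label{thm-exact}
Let $P\subset\PR$ be a non-collinear set of $n$ points contained in a real cubic curve, possibly reducible, or in the union of four concurrent lines. Then $t(P)\geq\lfloor n/2\rfloor$.
\end{maintheorem}

\begin{proof}
It is enough to prove $t(P)\geq(n-1)/2$. We always have $t(P)\geq2$. If $n\geq4$ then $t(P)\geq3$, because a fourth point lies on at most one side of a given triangle. So assume $n\geq8$.

If $P$ lies on a cubic and some $v\in P$ is on no real line contained in the cubic, then $e_{P}(v)=0$ by B\'ezout's theorem, and \eqref{eq-excess} applies. Two cases remain. In both, we show that the degrees of four extreme points add up to at least $2n-2$.

\smallskip\noindent\underline{\it First case:} $P$ lies on at most four lines through a point $O$. Ignore those that do not meet $P\setminus\{O\}$. At least two are left. Let $L_{1}$ contain the most points of $P\setminus\{O\}$. If there are four lines, let $L_{2}$ be the one not adjacent to $L_{1}$ in the cyclic order around $O$. Otherwise let $L_{2}$ be any other one. Put
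\[
X=P\cap L_{1}\setminus\{O\},\qquad Y=P\cap L_{2}\setminus\{O\},\qquad Z=P\setminus(L_{1}\cup L_{2}).
\]
Since $n\geq8$, we have $|X|\geq2$. By the choice of $L_{2}$, elements of $Z$ whose slopes have the same sign are parallel in the dual picture. Thus, among the elements of $Z$ to which a given corner is assigned, at most one passes through that corner, and the others meet its outer rays at distinct points. This gives at least $2|Z|-4$ crossings on outer rays. In addition, each $x_{i}$ has $|Y|$ crossings with $Y$, and each $y_{j}$ has $|X|$ crossings with $X$. Summed over the four extreme points, the number of connecting lines avoiding $O$ is therefore at least
\begin{equation}\label{eq-four}
2\big(|X|+|Y|+|Z|\big)-4.
\end{equation}
The connecting line $L_{1}$ adds $2$ to this sum. If $O\in P$, then $L_{2}$ adds $2$ more. In either situation the total is at least $2n-2$.

\smallskip\noindent\underline{\it Second case:} $P$ lies on three non-concurrent lines $L_{1},L_{2},L_{3}$. Let $X,Y,Z$ be the sets of points of $P$ on these lines other than the three vertices, numbered so that $|X|\geq|Y|\geq|Z|$. Again $|X|\geq2$. If $Y=\emptyset$, all points but one are on $L_{1}$ and we use \eqref{eq-collinear}. Otherwise, take the dual picture at $O=L_{1}\cap L_{2}$. All elements of $Z$ pass through the point $L_{3}$, which is on no element of $X\cup Y$. Two of them never meet on $x_{i}$ or on $y_{j}$, so the count \eqref{eq-four} is still valid, and $L_{1}$ adds $2$ to it.

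Each vertex belonging to $P$ adds $2$ as well. For $O$, this comes from the line $L_{2}$ through $y_{1}$ and $y_{2}$. For $L_{2}\cap L_{3}$, it comes from the lines joining this vertex to $x_{1}$ and $x_{2}$, which differ from $L_{1}$ and miss $Y\cup Z$. The vertex $L_{1}\cap L_{3}$ is treated symmetrically. The total is again at least $2n-2$.
\end{proof}

\begin{example}
The following sets, described in dual form, are parts of Felsner's configuration. Let $a\geq2$ be even. Take the line at infinity, the lines
\[
x=i,\qquad y=i,\qquad x+y=i\qquad(i\in\mathbb{Z},\ |i|\leq a),
\]
and the two lines $x=y$ and $x+2y=0$. A displayed line with index $i$ meets the other displayed lines at $2a+1+|i|$ affine points. The last two lines give it at most one more, and only when $i$ is odd. Each of the last two lines has $3a+1$ affine crossings. Counting points at infinity, no line has more than $3a+2$ crossings.

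We obtain $n=6a+6$ points on five concurrent lines with $t(P)=n/2-1$. Omitting $x+2y=0$, we obtain $n=6a+5$ points on four concurrent lines with $t(P)=\lfloor n/2\rfloor$. Hence neither the number four nor the bound in Theorem~\ref{thm-exact} can be improved.
\end{example}

\section{An inequality for concurrent lines}\label{section-concurrent}

For points on a line carrying a fixed proportion of the set, \eqref{eq-excess} loses a multiple of $n$. The next lemma recovers this loss when all such lines are concurrent. It finds connecting lines with exactly two points by taking a first crossing, as in the classical proofs of the Sylvester--Gallai theorem.

\begin{lem}\label{lem-concurrent}
Let $Q$ be a finite set contained in $k\geq2$ lines through a point $O\notin Q$ and meeting each of them. For $v\in Q$, let $e'(v)$ be the part of $e_{Q}(v)$ coming from lines that avoid $O$. Then there is $v\in Q$ such that
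\[
2\,d_{Q}(v)+e'(v)\geq|Q|-2k^{2}.
\]
\end{lem}

\begin{proof}
Let $n_{i}$ be the number of points on the $i$-th line. Among the connecting lines through $v$ that avoid $O$, let $r(v)$ be the total number and $o(v)$ the number containing exactly two points of $Q$. For $v$ on the $i$-th line, counting the points outside that line gives
\begin{equation}\label{eq-identity}
2r(v)+e'(v)=|Q|-n_{i}+o(v).
\end{equation}

In the dual picture at $O$, the set $Q$ consists of $k$ classes of parallel lines. Let $v_{1},\dots,v_{2k}$ list the two outermost lines of each class, a line being listed twice if it is alone in its class. Summing \eqref{eq-identity}, we get
\begin{equation}\label{eq-sum}
\sum_{j=1}^{2k}\big(2r(v_{j})+e'(v_{j})\big)=(2k-2)|Q|+\sum_{j=1}^{2k}o(v_{j}).
\end{equation}

The listed lines cross each other at fewer than $2k^{2}$ points, and each such point is on at most $k$ elements of $Q$. So all but at most $2k^{3}$ elements $z\in Q$ avoid these points. Orient such a line $z$ and consider the first point at which it meets another element of $Q$. Every element crossing $z$ there is the first of its class to do so, and hence is listed. By the choice of $z$ there is only one, say $v_{j}$. This crossing is thus counted in $o(v_{j})$.

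The same holds for the last crossing on $z$. It is counted for a different entry of the list: if both crossings involve the same class, they involve its two ends. Therefore $\sum_{j}o(v_{j})\geq2|Q|-4k^{3}$. The right side of \eqref{eq-sum} is then at least $2k(|Q|-2k^{2})$, and one of the $v_{j}$ has the required property.
\end{proof}

\section{Types of points on a union of lines}\label{section-types}

In this section $P$ is a set of $n$ points contained in the union of a family $\mathcal{L}$ of $s$ real lines. Our aim is the following reduction.

\begin{prop}\label{prop-lines}
There is a constant $C_{s}$, depending only on $s$, such that one of the following holds:
\begin{enumerate}[(a)]
\item $t(P)\geq n/2-C_{s}n^{14/15}$;
\item there is a point $O$ such that all but $C_{s}n^{14/15}$ points of $P$ lie on the lines of $\mathcal{L}$ through $O$.
\end{enumerate}
\end{prop}

\subsection{Uniqueness of the group law}

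Let $P_{0}$ be the set of points of $P$ lying on exactly one line of $\mathcal{L}$. For $v\in P_{0}$, this line is denoted by $L(v)$. Note that $|P\setminus P_{0}|\leq s^{2}$. A \emph{transversal triple} is a set of three collinear points of $P_{0}$ lying on three different lines of $\mathcal{L}$. For distinct $L,M,M'\in\mathcal{L}$, put
\[
\tau(L;M,M')=\{L\cap M,\ L\cap M'\}\subset L.
\]
This set has one element if the three lines are concurrent, and two otherwise. We say that $v\in P_{0}\cap L$ is \emph{rich} for $\{M,M'\}$ if it belongs to at least $n^{13/15}$ transversal triples whose other points are on $M$ and $M'$.

The proof of the next lemma adapts the incidence argument of \cite{enr}.

\begin{lem}\label{lem-types}
If $\tau(L;M_{1},M_{2})\neq\tau(L;M_{3},M_{4})$, then the number of points of $P_{0}\cap L$ that are rich for both $\{M_{1},M_{2}\}$ and $\{M_{3},M_{4}\}$ is $O(n^{14/15})$.
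\end{lem}

\begin{proof}
On $L$, $M_{1}$ and $M_{2}$, with their mutual intersections removed, there are real functions $\varphi,\varphi_{1},\varphi_{2}$, each at most two-to-one, such that
\[
\varphi(v)+\varphi_{1}(b_{1})+\varphi_{2}(b_{2})=0\qquad\text{whenever $v,b_{1},b_{2}$ are collinear.}
\]
Indeed, if the lines are concurrent, they are $x=0$, $x=1$ and $x=-1$ in suitable affine coordinates, and we take $\varphi=-2y$ and $\varphi_{1}=\varphi_{2}=y$. Otherwise, their points can be written as $[0:1:u]$, $[u_{1}:0:1]$ and $[1:u_{2}:0]$. Collinearity then means $uu_{1}u_{2}=-1$, and we take $\log|u|$, $\log|u_{1}|$ and $\log|u_{2}|$. In both cases $\dd\varphi$ is a rational $1$-form on $L$ without zeros, whose set of poles is $\tau(L;M_{1},M_{2})$. Let $\psi,\psi_{3},\psi_{4}$ be the corresponding functions for $L,M_{3},M_{4}$.

By hypothesis, $\rho=\dd\psi/\dd\varphi$ is a non-constant rational function on $L$ of degree at most two. It has at most two critical points. Together with the poles of the two forms, they cut $L$ into at most six open arcs. On such an arc $I$, both $\varphi$ and $\rho$ are strictly monotone. Thus
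\[
\Gamma=\{(\varphi(v),\psi(v)):v\in I\}
\]
is the graph of a strictly convex or strictly concave function. It suffices to bound the set $W$ of points of $I$ that are rich for both pairs.

As $b_{i}$ runs over $P_{0}\cap M_{i}$, consider the curves and points
\[
\Gamma+\big(\varphi_{1}(b_{1}),\psi_{3}(b_{3})\big)\qquad\text{and}\qquad\big(-\varphi_{2}(b_{2}),-\psi_{4}(b_{4})\big).
\]
There are at most $n^{2}$ of each, so Theorem~\ref{thm-ps} allows $O(n^{8/3})$ incidences. Now fix $v\in W$. The transversal triples $\{v,b_{1},b_{2}\}$ give at least $n^{13/15}/2$ values of $\varphi_{1}(b_{1})$, and the triples $\{v,b_{3},b_{4}\}$ give at least $n^{13/15}/2$ values of $\psi_{3}(b_{3})$. Each pair of such values yields an incidence in which the point and the translation vector differ by $(\varphi(v),\psi(v))$. This difference determines $v$. Hence $|W|\,n^{26/15}/4=O(n^{8/3})$, which is the desired bound.
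\end{proof}

Let $P_{1}$ be the set of $v\in P_{0}$ such that $\tau(L(v);M,M')$ is the same for all pairs $\{M,M'\}$ for which $v$ is rich. By Lemma~\ref{lem-types}, $|P\setminus P_{1}|=O_{s}(n^{14/15})$.

\begin{defn}
For $v\in P_{1}$, this common set is the \emph{type} of $v$, denoted by $\tau(v)$. If $v$ is rich for no pair, we put $\tau(v)=\emptyset$. A transversal triple $\{v,v',v''\}\subset P_{1}$ is \emph{coherent} if $\tau(v)=\tau(L(v);L(v'),L(v''))$ and the analogous equalities hold for $v'$ and $v''$.
\end{defn}

If a transversal triple in $P_{1}$ is not coherent, then one of its points is not rich for the lines of the other two. There are thus at most $s^{2}n\cdot n^{13/15}$ such triples, and at most $3s^{2}n^{14/15}$ points belong to more than $n^{14/15}$ of them. Let $G$ be the set obtained by removing these points from $P_{1}$. We have
\begin{equation}\label{eq-good}
|G|=n-O_{s}(n^{14/15}).
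\end{equation}

Let $v\in G$ and let $\ell\neq L(v)$ be a line through $v$. Then $\ell\notin\mathcal{L}$, so $\ell$ contains at most one point of each line of $\mathcal{L}$, and $|\ell\cap G|\leq s$. We say that $\ell$ is \emph{coherent at $v$} if $|\ell\cap G|\geq3$ and every triple in $\ell\cap G$ containing $v$ is coherent. Set
\[
\lambda(v)=\sum_{\ell\ \text{coherent at}\ v}\big(|\ell\cap G|-2\big).
\]
The connecting lines of $G$ through $v$, other than $L(v)$, partition $G\setminus L(v)$. Among those with three or more points of $G$, at most $n^{14/15}$ fail to be coherent at $v$. It follows that
\begin{equation}\label{eq-degree}
d_{P}(v)\geq|G|-|G\cap L(v)|-\lambda(v)-s\,n^{14/15}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop-lines}}

\begin{proof}
We distinguish two cases.

\smallskip\noindent\underline{\it First case:} $G$ contains a coherent triple on three non-concurrent lines $L_{1},L_{2},L_{3}$. Write $A=L_{1}\cap L_{2}$, $B=L_{1}\cap L_{3}$ and $C=L_{2}\cap L_{3}$, and put
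\begin{gather*}
X=\{v\in G:\tau(v)=\{A,B\}\},\qquad Y=\{v\in G:\tau(v)=\{A,C\}\},\\
Z=G\setminus(L_{1}\cup L_{2}).
\end{gather*}
The sets $X\subset L_{1}\setminus\{A\}$ and $Y\subset L_{2}\setminus\{A\}$ are non-empty. Let $x_{1},x_{2},y_{1},y_{2}$ be their extreme points.

Let $\ell$ be coherent at $x_{i}$. For any two other points of $\ell\cap G$, the line of one meets $L_{1}$ at $A$ and the line of the other meets $L_{1}$ at $B$. So there are exactly two other points. Call them $w$ and $z$, with $A\in L(w)$ and $B\in L(z)$. We say that $x_{i}$ \emph{marks} $z$. Since $L(z)\neq L_{1}$ and $B\notin L_{2}$, we have $z\in Z$. By coherence, $B\in\tau(z)$. Moreover, $\lambda(x_{i})$ is exactly the number of points marked by $x_{i}$. In the same way, $y_{j}$ marks $\lambda(y_{j})$ points of $Z$, each having $C$ in its type.

We claim that a point $z\in Z$ on none of the lines $x_{i}y_{j}$ is marked at most twice. This is clear unless $z$ is marked both by some $x_{i}$ and by some $y_{j}$. In that situation $\tau(z)=\{B,C\}$. Whenever $x_{i}$ marks $z$, coherence then forces the third point $w$ to satisfy $L(w)\cap L(z)=C$. So $L(w)$ contains $A$ and $C$, and it equals $L_{2}$. Coherence now gives $\tau(w)=\{A,C\}$, that is, $w\in Y$. Thus the line $zx_{i}$ meets $Y$ whenever $x_{i}$ marks $z$. Symmetrically, $zy_{j}$ meets $X$ whenever $y_{j}$ marks $z$. The claim follows from Lemma~\ref{lem-rectangle}(b).

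The four lines $x_{i}y_{j}$ contain at most $4s$ points of $G$. Therefore
\[
\lambda(x_{1})+\lambda(x_{2})+\lambda(y_{1})+\lambda(y_{2})\leq2|Z|+8s.
\]
Adding \eqref{eq-degree} over the four extreme points, we find
\begin{align*}
4\,t(P)&\geq4|G|-2|G\cap L_{1}|-2|G\cap L_{2}|-2|Z|-O_{s}(n^{14/15})\\
&=2|G|-O_{s}(n^{14/15}).
\end{align*}
In view of \eqref{eq-good}, this is (a).

\smallskip\noindent\underline{\it Second case:} every coherent triple in $G$ lies on three concurrent lines. The points of such a triple all have the same type, and it has one element.

Suppose that there are $v,w\in G$ with $L(v)\neq L(w)$ which do not have the same one-element type. Put $Z=G\setminus(L(v)\cup L(w))$. A line $\ell$ coherent at $v$ meets $L(w)$ only once, so it contains at least $|\ell\cap G|-2$ points of $Z$, all of type $\tau(v)$. Hence $\lambda(v)$ is at most the number of points of $Z$ of type $\tau(v)$, and $\lambda(v)=0$ unless $\tau(v)$ has one element. The same is true for $w$. By the choice of $v$ and $w$, we get $\lambda(v)+\lambda(w)\leq|Z|$. Now \eqref{eq-degree} gives
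\[
d_{P}(v)+d_{P}(w)\geq|G|-2s\,n^{14/15},
\]
and (a) holds.

Suppose finally that there is no such pair. If $G$ is contained in one line of $\mathcal{L}$, then (b) holds for any point $O$ of that line. Otherwise, any two points of $G$ on different lines of $\mathcal{L}$ have the same one-element type, and so all points of $G$ have the same type $\{O\}$. Then $O\in L(v)$ for every $v\in G$, and (b) follows from \eqref{eq-good}.
\end{proof}

\section{Dirac's problem on algebraic curves}\label{section-curves}

\begin{maintheorem}\label{thm-curves}
For every $D$ there is a constant $C_{D}$ with the following property. Let $P\subset\PR$ be a non-collinear set of $n$ points on a real algebraic curve $S$ of degree at most $D$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $t(P)\geq n/2-C_{D}\,n^{14/15}$;
\item $S$ contains five or more concurrent real lines, whose union contains all but $C_{D}\,n^{14/15}$ points of $P$.
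\end{enumerate}
\end{maintheorem}

\begin{proof}
Regard $S$ as a reduced complex curve, and take as line at infinity a real line that misses $P$ and is not a component of $S$. Let $P'$ be the set of points of $P$ that are smooth on $S$, so that $|P\setminus P'|\leq D^{2}$. Each of them is on a single component, which is therefore real. Let $N\subset P'$ consist of those whose component is not a line.

Let $v\in N$ lie on the component $\Gamma$, and let $\ell$ be a line through $v$ containing three further points of $P'$. Then $\ell$ is not a component of $S$, and $|\ell\cap P'|\leq D$. We claim that $\ell\cap P'$ contains three distinct points whose components have as union neither a line nor a cubic. If $\deg\Gamma\geq4$, any triple containing $v$ will do. If $\deg\Gamma=3$, one of the four points is outside $\Gamma$, and we take a triple containing it and $v$. If $\deg\Gamma=2$, two of the four points are outside $\Gamma$. They are not on a common line of $S$, since that line would be $\ell$. Together with $v$, they give a union of degree at least four.

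By Theorem~\ref{thm-rsz}, applied to the triples of components, there are $O_{D}(n^{11/6})$ such lines $\ell$ in all. Each contributes at most $D^{2}$ to the sum below, so
\[
\sum_{v\in N}e_{P'}(v)=O_{D}(n^{11/6}).
\]
If $|N|\geq n^{11/12}$, some $v\in N$ has $e_{P'}(v)=O_{D}(n^{11/12})$, and (a) follows from \eqref{eq-excess}.

If $|N|<n^{11/12}$, we apply Proposition~\ref{prop-lines} to $P'\setminus N$, which lies on at most $D$ real lines of $S$. Either (a) holds, or there is a subset $Q\subset P$ with $n-O_{D}(n^{14/15})$ points lying on the real lines of $S$ through some point $O$. If there are five or more of these lines, we have (b). If there are at most four, we have (a), by \eqref{eq-collinear} when $Q$ is collinear and by Theorem~\ref{thm-exact} when it is not.
\end{proof}

\begin{cor}
If a non-collinear set $P$ of $n$ points lies on a real curve of degree at most $D$ that does not contain five concurrent lines, then $t(P)\geq n/2-C_{D}\,n^{14/15}$. This applies, in particular, to every quartic curve and to every union of at most $D$ lines in general position.
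\end{cor}

\section{Sets with few four-point lines}\label{section-four}

We now turn to sets that are not assumed to lie on a curve.

\begin{maintheorem}\label{thm-four}
There is an absolute constant $C$ such that, for every $\delta>0$, the following holds for all $n\geq n_{0}(\delta)$. If $P\subset\PR$ is a non-collinear set of $n$ points and at most $\delta n^{2}$ lines contain four or more of them, then
\[
t(P)\geq\Big(\frac{1}{2}-C\delta^{1/6}\Big)n.
\]
\end{maintheorem}

\begin{proof}
By enlarging $C$, we may assume that $\delta$ is smaller than any prescribed absolute constant. Put $\gamma=\delta^{1/3}$ and call a line \emph{long} if it contains more than $\gamma n$ points of $P$. By Theorem~\ref{thm-st}, the number $s$ of long lines is at most $2c_{0}/\gamma$ when $n$ is large.

Let $f(v)$ be the part of $e_{P}(v)$ coming from lines that are not long, and let $N_{j}$ be the number of lines with at least $j$ points of $P$. A line that is not long and has $k\geq4$ points contributes $k(k-3)=\sum_{j=4}^{k}(2j-4)$ to $\sum_{v}f(v)$. Using the hypothesis for $j\leq1/\gamma$ and Theorem~\ref{thm-st} for larger $j$, we get
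\begin{align*}
\sum_{v\in P}f(v)\leq\sum_{4\leq j\leq\gamma n}2jN_{j}
&\leq\sum_{j\leq1/\gamma}2j\,\delta n^{2}+2c_{0}\sum_{1/\gamma<j\leq\gamma n}\Big(\frac{n^{2}}{j^{2}}+n\Big)\\
&\leq c_{1}\gamma n^{2},
\end{align*}
where $c_{1}$ is an absolute constant. Hence the set
\[
Q=\{v\in P:f(v)\leq\sqrt{\gamma}\,n\}
\]
has at least $(1-c_{1}\sqrt{\gamma})n$ points.

If some $v\in Q$ is on no long line, then $e_{P}(v)=f(v)\leq\sqrt{\gamma}\,n$, and the theorem follows from \eqref{eq-excess}. Otherwise $Q$ is contained in the union of the $s$ long lines, and we apply Proposition~\ref{prop-lines} to it. Since $s$ is bounded in terms of $\delta$, alternative (a) gives the theorem for large $n$.

Under alternative (b), for large $n$ we have a point $O$ and a subset $Q'\subset Q\setminus\{O\}$ with $|Q'|\geq|Q|-\sqrt{\gamma}\,n$, which is contained in $k\leq s$ long lines through $O$ and meets each of them. If $k=1$, we conclude by \eqref{eq-collinear}. If $k\geq2$, we apply Lemma~\ref{lem-concurrent} to $Q'$. A line avoiding $O$ contains at most $k$ points of $Q'$, so the long lines contribute at most $s^{2}$ to $e'(v)$. The other lines contribute at most $f(v)\leq\sqrt{\gamma}\,n$. The point $v$ given by the lemma therefore satisfies
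\[
2\,d_{P}(v)\geq|Q'|-\sqrt{\gamma}\,n-3s^{2}\geq\big(1-(c_{1}+2)\sqrt{\gamma}\big)n-3s^{2}.
\]
As $\sqrt{\gamma}=\delta^{1/6}$, this finishes the proof.
\end{proof}

\begin{cor}
There is an absolute constant $c>0$ such that, for every $\varepsilon>0$ and all sufficiently large $n$, a non-collinear set $P\subset\PR$ of $n$ points with $t(P)\leq(1/2-\varepsilon)n$ spans more than $c\,\varepsilon^{6}n^{2}$ lines with four or more points.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm-four} with $\delta=(\varepsilon/2C)^{6}$.
\end{proof}

\end{document}
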